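\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}

\title{On the values of $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A35; Secondary 14B05, 11B85}
\begin{abstract}
Let $p$ be a prime number, let $R$ be an $F$-finite, $F$-pure Noetherian local ring of characteristic $p$, and let $f$ be a nonunit of $R$. The $F$-pure threshold of $f$ is known to avoid the open intervals with endpoints $a/p^e$ and $a/(p^e-1)$. We show that every other real number in $[0,1]$ occurs as such a threshold, with $R$ of embedding dimension bounded in terms of $p$. In particular, $F$-pure thresholds need not be rational. They can be transcendental even for finitely generated $\Fp$-algebras. If nonprincipal ideals are allowed, every positive real number occurs.
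\end{abstract}
\maketitle

\section{Introduction}

The $F$-pure threshold was introduced by Takagi and Watanabe \cite{TW} as a counterpart in characteristic $p$ of the log canonical threshold. It is defined by a limit, so it is not clear whether it is rational, or which numbers it can equal. Rationality has been proved for regular rings (Blickle, Musta\c{t}\u{a} and Smith \cite{BMS1,BMS2}, Schwede and Tucker \cite{ST}), for strongly $F$-regular ${\mathbb Q}$-Gorenstein rings \cite{BSTZ,ST}, for normal $F$-pure rings that are ${\mathbb Q}$-Gorenstein of index prime to $p$ (Sato \cite{S}), and for Stanley--Reisner rings (Badilla-C\'espedes \cite{B}). For general $F$-pure rings the question has remained open, and to our knowledge no irrational value was known. In this article we answer it in the negative and determine all the values that occur.

Fix a prime $p$ and write $q=p^e$, where $e$ is a positive integer. All rings are Noetherian of characteristic $p$ and $F$-finite, that is, finite over their subrings of $p$-th powers. Let $R$ be a local ring. We say that $r\in R$ {\it splits at level $e$\/} if there is an additive map $\varphi:R\to R$ such that
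\[ \varphi(r)=1\quad\text{and}\quad \varphi(x^qy)=x\varphi(y)\quad\text{for all $x,y\in R$.} \]
The elements that do not split at level $e$ form an ideal. The ring $R$ is {\it $F$-pure\/} if $1$ splits at level $1$. For a proper ideal $\fa$ of an $F$-pure local ring, let $\nu_\fa(q)$ be the largest integer $a\geq 0$ such that some element of $\fa^a$ splits at level $e$. Composing two maps $\varphi$ gives
\begin{equation}\label{super}
\nu_\fa(qq')\geq q'\nu_\fa(q)+\nu_\fa(q')
\end{equation}
for powers $q,q'$ of $p$. Thus $\nu_\fa(q)/q$ is nondecreasing, and its limit is the {\it $F$-pure threshold\/} $\fpt(\fa)$. When $\fa=(f)$ we write $\nu_f(q)$ and $\fpt(f)$. One has $0\leq\fpt(f)\leq 1$.

Put
\begin{equation}\label{Lambda}
\Lambda_p=[0,1]\setminus\bigcup_{e\geq 1}\;\bigcup_{a=1}^{p^e-1}\bigg(\frac{a}{p^e},\frac{a}{p^e-1}\bigg).
\end{equation}
This compact set has the cardinality of the continuum (see Section 6). That $\fpt(f)$ belongs to $\Lambda_p$ was discovered for regular rings in \cite[Proposition~4.3]{BMS2}. Hern\'andez \cite{H} extended this to all $F$-pure rings in his discussion of which numbers can be $F$-pure thresholds. In the other direction, Smith and Vraciu \cite{SV} computed the thresholds of generic forms, which supply many rational values. Our main result says that the intervals in \eqref{Lambda} are the only obstruction.

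\begin{theorem}\label{main}
A real number $\lambda$ is the $F$-pure threshold of a nonunit $f$ of an $F$-pure local ring $R$ of characteristic $p$ if and only if $\lambda\in\Lambda_p$. One can take $f$ to be a nonzerodivisor and $R$ to be a quotient of a power series ring over $\Fp$ in a number of variables that depends only on $p$.
\end{theorem}

Finitely generated $\Fp$-algebras can account for only countably many of these values, but they already give transcendental ones.

\begin{theorem}\label{finite}
Let $\lambda=\sum_{i\geq1}\lambda_ip^{-i}$ be the nonterminating base $p$ expansion of a nonzero element of $\Lambda_p$. If $\sum_{i\geq 1}\lambda_it^i\in\Fp[[t]]$ is algebraic over $\Fp(t)$, then $\lambda=\fpt(f)$ for a nonzerodivisor $f$ of an $F$-pure ring $R$ that is the localization of a finitely generated $\Fp$-algebra at a maximal ideal. This applies to the transcendental number
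\[ \lambda=1-\sum_{m=0}^\infty p^{-p^m}. \]
\end{theorem}

By Christol's theorem \cite{C}, the algebraicity hypothesis means that the digits of $\lambda$ form a $p$-automatic sequence. Note that the rings we construct are reduced but not normal. We make no claim about rationality for normal rings or for strongly $F$-regular rings.

The proof has three steps. In Section 2 we glue two complete intersections and find that the splittings of the resulting ring are controlled by the {\it intersection\/} of two products of Frobenius powers of ideals. In Section 3 we write down linear relations, each involving two adjacent letters of a word, which compare the letters with the coefficients of a given power series. In Section 4 we choose the two ideals so that their Frobenius powers impose these relations. The letters are carried by the base $p$ digits of the exponents of monomials, and the power series records the digits of $\lambda$. Theorem~\ref{finite} is proved in Section 5, where we also show that the ascending chain condition fails for $F$-pure rings of bounded embedding dimension. Section 6 treats nonprincipal ideals.

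Several ideas used here have earlier sources. Katzman \cite{K} showed that a union of two linear spaces can have an algebra of Frobenius maps that is not finitely generated. The products of ideals in Section 2 are generalized Frobenius powers in the sense of Hern\'andez, Teixeira and Witt \cite{HTW}. Recording a computation in the solutions of linear conditions on neighboring letters is a familiar device in Hamiltonian complexity; see Gottesman and Irani \cite{GI}.

\section{Unions of two complete intersections}

For an ideal $I$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of its elements. We use three standard facts about a regular ring $S$. First, Frobenius is flat on $S$, so $(I\cap I')^{[q]}=I^{[q]}\cap I'^{[q]}$. Second, if $I$ is generated by a regular sequence $f_1,\dots,f_c$, then
\begin{equation}\label{ci}
(I^{[q]}:I)=I^{[q]}+(f_1\cdots f_c)^{q-1}S
\end{equation}
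(see \cite{F}). The third is Fedder's criterion \cite{F,G}: if $\fn\supseteq I$ is a maximal ideal and $r\in S$, then the image of $r$ in $(S/I)_\fn$ splits at level $e$ if and only if
\begin{equation}\label{fedder}
r\,(I^{[q]}:I)\not\subseteq\fn^{[q]}.
\end{equation}
The same criterion applies to the completion of $(S/I)_\fn$.

Given $e$, we set
\[ q_i=p^{e-i}\quad(i=1,\dots,e),\qquad N=q_1+\cdots+q_e=\frac{q-1}{p-1}. \]
If $\xi_1,\dots,\xi_e$ are variables, not necessarily distinct, then the monomial $\xi_1^{q_1}\cdots\xi_e^{q_e}$ determines the sequence $\xi_1,\dots,\xi_e$, as one sees from the base $p$ digits of its exponents. These exponents are all less than $q$.

Let $A$ be a regular domain and let $\fb=(g_1,\dots,g_k)$ be an ideal of $A$, with $k\geq1$. Define
\[ \fb^{(e)}=\fb^{[q_1]}\fb^{[q_2]}\cdots\fb^{[q_e]}. \]
We attach to these generators a list of variables ${\bf v}=(u_1,\dots,u_k,s_1,\dots,s_{p-1})$, whose product we denote by $V$, and the polynomial
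\begin{equation}\label{F}
F=s_1^p+Hs_1^{p-1}+\sum_{j=2}^{p-1}s_j^{p-1}\in A[{\bf v}],\qquad\text{where } H=\sum_{j=1}^kg_ju_j.
\end{equation}
Note that $F$ is monic in $s_1$ and lies in the ideal $({\bf v})$. By the {\it reduced coefficients\/} of a polynomial we mean the coefficients of the monomials whose exponents are all less than $q$.

\begin{lemma}\label{gadget}
{\bf (a)} The reduced coefficients of $F^{q-1}$ generate $\fb^{(e)}$. \\
{\bf (b)} For every $g\in\fb^{(e)}$ there exists $G\in A[{\bf v}]$ such that
\[ F^{q-1}G\equiv gV^{q-1}\pmod{({\bf v})^{[q]}}. \]
\end{lemma}

\begin{proof}
Put $s=s_1\cdots s_{p-1}$. Modulo $(s_1^p,\dots,s_{p-1}^p)$, the polynomial $F$ is a sum of $p-1$ terms of square zero, so $F^{p-1}\equiv(p-1)!\,Hs^{p-1}=-Hs^{p-1}$. From the identity $F^{q-1}=(F^{q/p-1})^pF^{p-1}$ we get by induction on $e$
\[ F^{q-1}\equiv(-1)^eH^Ns^{q-1}\pmod{(s_1^q,\dots,s_{p-1}^q)}. \]
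Furthermore,
\[ H^N=\prod_{i=1}^eH^{q_i}=\sum_{j_1,\dots,j_e}g_{j_1}^{q_1}\cdots g_{j_e}^{q_e}\,u_{j_1}^{q_1}\cdots u_{j_e}^{q_e}. \]
The monomials in this sum are distinct and have exponents less than $q$, which gives~(a). For (b) it suffices to treat $g=g_{j_1}^{q_1}\cdots g_{j_e}^{q_e}$. Take
\[ G=(-1)^e(u_1\cdots u_k)^{q-1}/(u_{j_1}^{q_1}\cdots u_{j_e}^{q_e}). \]
All terms of $H^NG$ have degree $k(q-1)$ in the $u_j$, and $(u_1\cdots u_k)^{q-1}$ is the only monomial of that degree with all exponents less than $q$.
\end{proof}

Now let $\fb_1,\fb_2,\fb_3$ be three ideals of $A$ with given generators. Let ${\bf v}_j,V_j,F_j$ be the corresponding data, the three lists of variables being disjoint. In $S=A[{\bf v}_1,{\bf v}_2,{\bf v}_3]$ consider the ideals
\[ I_1=(F_1,{\bf v}_2,F_3),\qquad I_2=({\bf v}_1,F_2,F_3),\qquad I=I_1\cap I_2. \]
Let $\fm$ be a maximal ideal of $A$, let $\fn=(\fm,{\bf v}_1,{\bf v}_2,{\bf v}_3)$, and put
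\begin{equation}\label{R}
R=(S/I)_\fn.
\end{equation}
The rings $S/I_1$ and $S/I_2$ are free over $A$, so every nonzero element of $A$ is a nonzerodivisor of $R$ and of its completion.

\begin{proposition}\label{glue}
An element $r\in A$ splits at level $e$ in $R$, or in its completion, if and only if
\[ r\,\fb_3^{(e)}\big(\fb_1^{(e)}\cap\fb_2^{(e)}\big)\not\subseteq\fm^{[q]}. \]
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{colon}
(I^{[q]}:I)=(I_1^{[q]}:I_1)\cap(I_2^{[q]}:I_2).
\end{equation}
The right-hand side is contained in the left because $I^{[q]}=I_1^{[q]}\cap I_2^{[q]}$. For the other inclusion, let $\Phi\in(I^{[q]}:I)$ and let $u$ be one of the variables $u_j$ in ${\bf v}_1$. Then $uI_1\subseteq I$, so $u\Phi I_1\subseteq I_1^{[q]}$. Since $S/I_1^{[q]}$ is free over $A[u]$, we get $\Phi I_1\subseteq I_1^{[q]}$. The same argument applies to $I_2$.

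Both $I_1$ and $I_2$ are generated by regular sequences. By \eqref{ci} and \eqref{colon}, the ideal $(I^{[q]}:I)$ consists of those $\Phi$ that satisfy
\begin{equation}\label{two}
\Phi\in I_1^{[q]}+(F_1V_2F_3)^{q-1}S\quad\text{and}\quad\Phi\in I_2^{[q]}+(V_1F_2F_3)^{q-1}S.
\end{equation}
Put $J=({\bf v}_1,{\bf v}_2,F_3)^{[q]}$. We claim that
\begin{equation}\label{claim}
(I^{[q]}:I)+J=(V_1V_2F_3)^{q-1}\big(\fb_1^{(e)}\cap\fb_2^{(e)}\big)S+J.
\end{equation}

Suppose that $\Phi$ satisfies \eqref{two}. The ideal $J$ contains $I_1^{[q]}$ and $I_2^{[q]}$. The ring $S/J$ is free over $A[{\bf v}_3]/(F_3^q)$ on the monomials in ${\bf v}_1,{\bf v}_2$ with exponents less than $q$. The first condition in \eqref{two} shows that only monomials divisible by $V_2^{q-1}$ occur in the image of $\Phi$, and the second shows the same for $V_1^{q-1}$. Hence $\Phi\equiv(V_1V_2)^{q-1}\Phi_0\pmod J$ for some $\Phi_0\in A[{\bf v}_3]$. By Lemma~\ref{gadget}(a), the two conditions also give $\Phi_0=F_3^{q-1}\Phi_1$ with
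\[ \Phi_1\in\big(\fb_1^{(e)},F_3\big)\cap\big(\fb_2^{(e)},F_3\big)\subseteq A[{\bf v}_3]. \]
Since $A[{\bf v}_3]/(F_3)$ is free over $A$, this intersection equals $(\fb_1^{(e)}\cap\fb_2^{(e)},F_3)$. Thus $\Phi$ lies in the right-hand side of \eqref{claim}.

Conversely, let $g\in\fb_1^{(e)}\cap\fb_2^{(e)}$. By Lemma~\ref{gadget}(b) there are $E_j\in({\bf v}_j)^{[q]}$, $j=1,2$, such that $F_j^{q-1}$ divides $gV_j^{q-1}+E_j$. Then
\[ \Phi=F_3^{q-1}\big(gV_1^{q-1}V_2^{q-1}+E_1V_2^{q-1}+V_1^{q-1}E_2\big) \]
satisfies \eqref{two} and is congruent to $(V_1V_2F_3)^{q-1}g$ modulo $J$. This proves \eqref{claim}.

We have $J\subseteq\fn^{[q]}$, and an element of $S$ lies in $\fn^{[q]}$ exactly when its reduced coefficients lie in $\fm^{[q]}$. The proposition therefore follows from \eqref{fedder}, \eqref{claim}, and Lemma~\ref{gadget}(a) applied to $F_3$.
\end{proof}

\section{Linear relations on words}

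Fix a nonzero $\lambda\in\Lambda_p$ with nonterminating expansion $\lambda=\sum_{i\geq1}\lambda_ip^{-i}$, and put
\[ n_e=\lceil p^e\lambda\rceil-1=\sum_{i=1}^e\lambda_ip^{e-i},\qquad n_0=0. \]
For $i\geq 1$ we have $\lambda>n_i/p^i$, so \eqref{Lambda} gives $p^i\lambda\geq n_i+\lambda$. Multiplying by $p^j$ and rounding up, we obtain
\begin{equation}\label{digits}
n_{i+j}\geq p^jn_i+n_j\quad\text{for all $i,j\geq0$.}
\end{equation}
This inequality is the only consequence of $\lambda\in\Lambda_p$ that we shall need.

Identify $D=\{0,1,\dots,p-1\}$ with $\Fp$. Define a sequence in $D$ and a power series by
\begin{equation}\label{theta}
(\delta_1,\delta_2,\delta_3,\delta_4,\dots)=(0,\lambda_2,0,\lambda_3,\dots),\qquad\theta=\sum_{j=1}^\infty\delta_jt^{j-1}\in\Fp[[t]].
\end{equation}
Let $\cO\subseteq\Fp[[t]]$ be an $F$-finite discrete valuation ring that has uniformizer $t$ and contains $\theta$. For Theorem~\ref{main} we take $\cO=\Fp[[t]]$. Another choice will be made in Section~5.

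Introduce new symbols $\bar d$ (for $d\in D$), $\bullet$, $\alpha$, $\beta_0$, $\beta_1$, and set
\[ \bar D=\{\bar d\mid d\in D\}\cup\{\bullet\},\qquad\Sigma=D\cup\bar D,\qquad\Sigma_0=\{\alpha,\beta_0,\beta_1\}. \]
A {\it syllable\/} is a pair $ba$ with $b\in\Sigma\cup\Sigma_0$ and $a\in\Sigma$. Let $W_e$ be the set of words $w=b_1a_1\cdots b_ea_e$ consisting of $e$ syllables.

We call a function $\psi:W_e\to\cO$ {\it admissible\/} if it vanishes on all words whose first letter is not in $\Sigma_0$ and satisfies the following relations. Here $U,U'$ are arbitrary strings such that the words shown belong to $W_e$. For $c\in\bar D$ and $d\in D$ in any two adjacent positions,
\begin{equation}\label{r1}
\psi(UcdU')=\psi(UdcU').
\end{equation}
For $d\in D$, when the two letters shown form the $i$-th syllable,
\begin{equation}\label{r2}
\begin{split}
\psi(U\beta_0{\bullet}U')&=\psi(U\alpha0U'),\\
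\psi(U\beta_1{\bullet}U')&=\theta^{q_i}\psi(U\alpha0U'),
\end{split}
\end{equation}
and
\begin{equation}\label{r3}
\begin{split}
\psi(U\beta_0dU')&=\psi(U\beta_0\bar dU'),\\
\psi(U\beta_1dU')&=d\,\psi(U\beta_0\bar dU')+t^{q_i}\psi(U\beta_1\bar dU').
\end{split}
\end{equation}
Informally, \eqref{r2} loads $\theta$ into a register and \eqref{r1} brings the next digit up to the register. Relation \eqref{r3} subtracts that digit, divides by $t$, and marks the digit as read.

Define the {\it value\/} of a syllable by
\[ h(\alpha0)=\lambda_1,\qquad h(0d)=d\ \text{ for $d\in D$},\qquad h(ba)=-1\ \text{ in all other cases,} \]
these being regarded as integers. The value of a word $w\in W_e$ is
\[ h(w)=\sum_{i=1}^eh(b_ia_i)q_i. \]

\begin{proposition}\label{upper}
If $\psi$ is admissible and $\psi(w)$ is a unit of $\cO$, then $h(w)\leq n_e$.
\end{proposition}

This rests on the following lemma.

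\begin{lemma}\label{read}
Let $\psi$ be admissible and let $w=U\alpha0d_1\cdots d_mU'\in W_e$, where $d_1,\dots,d_m\in D$. If $\psi(w)$ is a unit, then $d_j=\delta_j$ for $j=1,\dots,m$.
\end{lemma}

We show first that the lemma implies Proposition~\ref{upper}. Let $k$, $0\leq k\leq e$, be the largest integer such that the first $k$ syllables of $w$ have nonnegative value. Each of these is $\alpha0$ or has the form $0d$. If $k\geq1$, the first is $\alpha0$ because $\psi(w)\neq0$. Cut these $k$ syllables into blocks, starting a new block at each $\alpha$. By Lemma~\ref{read}, the syllables in a block of length $m$ have values $\lambda_1,\dots,\lambda_m$. Repeated use of \eqref{digits} gives
\[ \sum_{i=1}^kh(b_ia_i)q_i\leq p^{e-k}n_k\leq n_e. \]
If $k<e$, the remaining syllables contribute at most $-q_{k+1}+(p-1)\sum_{i>k+1}q_i=-1$. Hence $h(w)\leq n_e$.

\begin{proof}[Proof of Lemma $\ref{read}$]
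Suppose that the displayed $\alpha0$ is the $i$-th syllable and put $Q=q_i$. For $0\leq j\leq m$ and $r=0,1$, let
\[ w_{j,r}=U\beta_r\bar d_j\cdots\bar d_1{\bullet}\,d_{j+1}\cdots d_mU'. \]
By \eqref{r2}, $\psi(w_{0,0})=\psi(w)$ and $\psi(w_{0,1})=\theta^Q\psi(w)$. In $w_{j-1,r}$ we may use \eqref{r1} to move $d_j$ next to $\beta_r$, and then apply \eqref{r3}. This shows that $\psi(w_{j,0})=\psi(w)$ for all $j$ and that
\[ \psi(w_{j-1,1})=d_j\psi(w)+t^Q\psi(w_{j,1})\quad\text{for $j=1,\dots,m$.} \]
Combining these equations gives
\[ \bigg(\theta-\sum_{j=1}^md_jt^{j-1}\bigg)^Q\psi(w)=t^{mQ}\psi(w_{m,1}). \]
As $\psi(w)$ is a unit and $\psi(w_{m,1})\in\cO$, the series in parentheses is divisible by $t^m$.
\end{proof}

The bound in Proposition~\ref{upper} is attained. The word
\[ w^*=\alpha0\delta_1\delta_2\cdots\delta_{2e-2}\in W_e \]
has value $n_e$, and we have the following result.

\begin{lemma}\label{exist}
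There is an admissible function $\psi^*$ with $\psi^*(w^*)=1$ that vanishes on every word having a letter of $\Sigma_0$ in a position other than the first.
\end{lemma}

\begin{proof}
Put $m=2e-2$ and $\theta_j=\sum_{k>j}\delta_kt^{k-j-1}$. Then $\theta_0=\theta$ and
\begin{equation}\label{shift}
\theta_{j-1}=\delta_j+t\theta_j.
\end{equation}
If $\theta_{j-1}\in\cO$, then $\theta_{j-1}-\delta_j$ is a nonunit of $\cO$, so $\theta_j\in\cO$ for all $j$ by induction. For $0\leq j\leq m$, let $T_j$ be the set of strings obtained by interleaving
\[ \bar\delta_j\cdots\bar\delta_1{\bullet}\qquad\text{and}\qquad\delta_{j+1}\cdots\delta_m \]
while keeping the order within each. The sets $T_j$ are disjoint. Define
\[ \psi^*(w^*)=1,\qquad\psi^*(\beta_0\tau)=1,\quad\psi^*(\beta_1\tau)=\theta_j^{q_1}\quad\text{for $\tau\in T_j$,} \]
and let $\psi^*$ vanish on all other words.

Relation \eqref{r1} holds because each $T_j$ is stable under the interchange in question and $w^*$ has no letter in $\bar D$. All terms of \eqref{r2} and \eqref{r3} vanish unless $U$ is empty, so assume that it is. A string ${\bullet}U'$ lies in $T_j$ if and only if $j=0$ and $U'=\delta_1\cdots\delta_m$. This gives \eqref{r2}. No string in $T_0$ begins with a letter $\bar d$, and no string in $T_m$ begins with a letter of $D$. For $1\leq j\leq m$, one has $dU'\in T_{j-1}$ if and only if $\bar dU'\in T_j$, and in that case $d=\delta_j$. So \eqref{r3} follows by raising \eqref{shift} to the power $q_1$.
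\end{proof}

\section{Proof of Theorem \ref{main}}

We now express admissibility by means of ideals. One ideal will impose the relations inside syllables and a second will impose those between consecutive syllables.

Consider functions $\rho$ from the set of syllables to $\cO$ that satisfy \eqref{r1}, \eqref{r2} and \eqref{r3} with $U,U'$ empty and $q_i$ replaced by $1$. These equations give the values of $\rho$ at the syllables
\[ cd,\quad\beta_0{\bullet},\quad\beta_1{\bullet},\quad\beta_0d,\quad\beta_1d\qquad(c\in\bar D,\ d\in D) \]
as $\cO$-linear combinations of its values at the other syllables, which we call {\it free}. Let $P$ be the finite set of solutions that equal $1$ at one free syllable and $0$ at the others. Raising the values of the members of $P$ to the power $q_i$ gives the corresponding basis for the equations with exponent $q_i$. Applying this to one syllable at a time, we see that $\psi:W_e\to\cO$ satisfies all the relations inside syllables if and only if it is an $\cO$-linear combination of the functions
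\begin{equation}\label{tensor}
w\longmapsto\prod_{i=1}^e\rho_i(b_ia_i)^{q_i}\qquad(\rho_1,\dots,\rho_e\in P).
\end{equation}
In the same way, the functions $\sigma:\Sigma\times\Sigma\to\cO$ such that $\sigma(cd)=\sigma(dc)$ for all $c\in\bar D$, $d\in D$ have a basis $P'$ consisting of functions with values in $\{0,1\}$.

Let $L=|\Sigma|+2=2p+3$. Introduce variables $X_{a,l}$ and $Y_{b,l}$, where $a\in\Sigma$, $b\in\Sigma\cup\Sigma_0$ and $1\leq l\leq L$. We call $l$ the {\it color\/} of the variable. For $a,b\in\Sigma$ put
\[ Z_{ab}=\sum_{l=1}^LX_{a,l}^pY_{b,l}. \]
In $\cO[X,Y]$, let $\fb_1$ be the ideal generated by
\begin{equation}\label{b1}
\sum_{ba}\rho(ba)\,Y_{b,l}X_{a,l'}\qquad(\rho\in P,\ 1\leq l,l'\leq L),
\end{equation}
the sum being over all syllables, and let $\fb_2$ be the ideal generated by
\begin{equation}\label{b2}
Y_{b,l}\quad(b\in\Sigma_0,\ 1\leq l\leq L)\qquad\text{and}\qquad\sum_{a,b\in\Sigma}\sigma(ab)Z_{ab}\quad(\sigma\in P').
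\end{equation}
These generators are homogeneous in $X$ and in $Y$ separately, and $\fb_1^{(e)}$ is generated in bidegree $(N,N)$. For $w\in W_e$ define
\[ M_w=\prod_{i=1}^e(Y_{b_i,1}X_{a_i,1})^{q_i}. \]
For $g\in\cO[X,Y]$, let $\psi_g(w)$ be the coefficient of $M_w$ in $g$.

\begin{proposition}\label{translate}
{\bf (a)} If $g\in\fb_1^{(e)}\cap\fb_2^{(e)}$, then $\psi_g$ is admissible. \\
{\bf (b)} There exists $g\in\fb_1^{(e)}\cap\fb_2^{(e)}$ such that $\psi_g=\psi^*$.
\end{proposition}

The colors serve to exclude carries in the exponents, as the next lemma shows. Call a monomial in the $X_{a,l}$ {\it simple\/} if all base $p$ digits of its exponents are $0$ or $1$ and no two variables have exponents with a digit $1$ in the same place. The simple monomials of degree $N$ are the products $\xi_1^{q_1}\cdots\xi_e^{q_e}$, where the $\xi_k$ are variables. Those of degree $N-q_i$ are the same products with the $i$-th factor omitted.

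\begin{lemma}\label{carry}
Let $C_a\in\cO[X]$ for $a\in\Sigma$, and let $1\leq i\leq e$. Suppose that for every color $l$ the polynomial $\sum_{a\in\Sigma}C_aX_{a,l}^{q_i}$ involves only simple monomials. Then each $C_a$ involves only simple monomials.
\end{lemma}

\begin{proof}
A monomial is simple if and only if its part in each pair of variables is simple. Fix two variables, and let $\pi$ be the $\cO$-linear projection that retains exactly the monomials whose part in these two variables is not simple. There are at least $|\Sigma|$ colors $l$ different from the colors of both variables. For each such $l$ the map $\pi$ commutes with multiplication by the $X_{a,l}$, so
\[ \sum_{a\in\Sigma}\pi(C_a)X_{a,l}^{q_i}=0. \]
Choosing $|\Sigma|$ of these colors, we get a square linear system whose determinant is $\det(X_{a,l})^{q_i}\neq0$. Hence $\pi(C_a)=0$ for all $a$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{translate}$]
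(a) We may replace $g$ by its component of bidegree $(N,N)$. Since $g\in\fb_1^{(e)}$, it is then an $\cO$-linear combination of products $\gamma_1^{q_1}\cdots\gamma_e^{q_e}$ with the $\gamma_k$ taken from \eqref{b1}. It follows that the $X$-part of every monomial of $g$ is simple of degree $N$. It also follows that $\psi_g$ is a combination of the functions \eqref{tensor}, so it satisfies the relations inside syllables.

The generators \eqref{b2} are linear in $Y$. Since $g\in\fb_2^{(e)}$, we can therefore write
\begin{equation}\label{expand}
g=\sum_\gamma C_\gamma\,\gamma_1^{q_1}\cdots\gamma_e^{q_e},
\end{equation}
where the $\gamma_k$ are now taken from \eqref{b2}, $C_\gamma\in\cO[X]$, and each summand has bidegree $(N,N)$. The coefficient of $\prod_kY_{b_k,l_k}^{q_k}$ in $\gamma_1^{q_1}\cdots\gamma_e^{q_e}$ is the product over $k$ of the $q_k$-th power of the coefficient of $Y_{b_k,l_k}$ in $\gamma_k$. If $b_1\in\Sigma$, the first factor of this product lies in $(X)^{[q]}$. No simple monomial of degree $N$ lies in that ideal, so $\psi_g(w)=0$ whenever $b_1\in\Sigma$.

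It remains to prove \eqref{r1} for the letters $a_i,b_{i+1}$, where $1\leq i<e$. Fix all the other letters. For $b\in\Sigma$, let $G_{b,l}\in\cO[X]$ be the coefficient in $g$ of
\[ Y_{b,l}^{q_{i+1}}\prod_{k\neq i+1}Y_{b_k,1}^{q_k}. \]
The factor that $\gamma_{i+1}$ contributes to this coefficient is $0$ if $\gamma_{i+1}$ is of the first kind in \eqref{b2}, and is $\sum_a\sigma(ab)X_{a,l}^{q_i}$ if $\gamma_{i+1}$ corresponds to $\sigma\in P'$. So \eqref{expand} gives
\[ G_{b,l}=\sum_{a\in\Sigma}C_{ab}X_{a,l}^{q_i}, \]
where the $C_{ab}\in\cO[X]$ are homogeneous of degree $N-q_i$, do not depend on $l$, and satisfy $C_{cd}=C_{dc}$ for $c\in\bar D$, $d\in D$. Each $G_{b,l}$ involves only simple monomials, so by Lemma~\ref{carry} the same is true of each $C_{ab}$. Thus every monomial of $C_{ab}$ has the form $\prod_{k\neq i}\xi_k^{q_k}$. Consequently, the value of $\psi_g$ at the word with $a_ib_{i+1}=ab$ is the coefficient of $\prod_{k\neq i}X_{a_k,1}^{q_k}$ in $C_{ab}$. Relation \eqref{r1} now follows from $C_{cd}=C_{dc}$.

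(b) Summing over the words with $b_1\in\Sigma_0$ and $b_2,\dots,b_e\in\Sigma$, put
\[ g=\sum_w\psi^*(w)\,Y_{b_1,1}^{q_1}\bigg(\prod_{i=1}^{e-1}Z_{a_ib_{i+1}}^{q_{i+1}}\bigg)X_{a_e,1}. \]
For fixed $b_1$ and $a_e$, the function $\psi^*$ satisfies \eqref{r1} in each pair $a_ib_{i+1}$. It is therefore an $\cO$-linear combination of products $\prod_{i=1}^{e-1}\sigma_i(a_ib_{i+1})$ with $\sigma_i\in P'$. Since the $\sigma_i$ take values in $\Fp$, this shows that $g\in\fb_2^{(e)}$. Expanding the $Z_{ab}$ and setting $l_0=l_e=1$, we also have
\[ g=\sum_{l_1,\dots,l_{e-1}}\;\sum_{w\in W_e}\psi^*(w)\prod_{i=1}^e(Y_{b_i,l_{i-1}}X_{a_i,l_i})^{q_i}. \]
Each inner sum lies in $\fb_1^{(e)}$ because $\psi^*$ is a combination of the functions \eqref{tensor}. The same formula shows that $\psi_g=\psi^*$.
\end{proof}

A third ideal will convert the value of a word into the exponent of one more variable $z$. Let $A=\cO[X,Y,z]$ and $\fm=(t,X,Y,z)$, and extend $\fb_1,\fb_2$ to $A$. Let $\Pi$ be the product of all the variables $X_{a,l}$ and $Y_{b,l}$. Define $\fb_3$ to be the ideal generated by the elements
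\[ t^{p-1}z^{p-1-h(ba)}\,\frac{\Pi^{p-1}}{Y_{b,1}X_{a,1}}, \]
one for each syllable $ba$. Let $R$ be the ring \eqref{R} attached to $\fb_1,\fb_2,\fb_3$ and the generators listed.

\begin{proposition}\label{nu}
The ring $R$ and its completion are $F$-pure. In both rings $\nu_z(p^e)=n_e$ for all $e$, and hence $\fpt(z)=\lambda$.
\end{proposition}

\begin{proof}
The ideal $\fb_3^{(e)}$ is generated by the elements $t^{q-1}z^{q-1-h(w)}\Pi^{q-1}/M_w$ for $w\in W_e$. The ideal $\fb_1^{(e)}\cap\fb_2^{(e)}$ is generated by elements $g$ of $\cO[X,Y]$. For such $w$ and $g$ and an integer $a\geq0$, the product
\[ t^{q-1}z^{a+q-1-h(w)}\,\frac{\Pi^{q-1}}{M_w}\,g \]
lies outside $\fm^{[q]}$ if and only if $a\leq h(w)$ and some monomial dividing $M_w$ occurs in $g$ with a unit coefficient. All monomials of $g$ have degree at least $2N$, so this monomial can only be $M_w$. By Proposition~\ref{glue}, the element $z^a$ therefore splits at level $e$ if and only if there are $g\in\fb_1^{(e)}\cap\fb_2^{(e)}\cap\cO[X,Y]$ and $w\in W_e$ such that $\psi_g(w)$ is a unit and $a\leq h(w)$.

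Propositions~\ref{upper} and~\ref{translate}(a) show that this requires $a\leq n_e$. Lemma~\ref{exist} and Proposition~\ref{translate}(b), with $w=w^*$, show that it holds for $0\leq a\leq n_e$. The case $a=0$ gives $F$-purity.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
For nonzero $\lambda\in\Lambda_p$, take $\cO=\Fp[[t]]$ and apply Proposition~\ref{nu} to the completion of $R$, with $f=z$. The numbers of variables and generators used in the construction depend only on $p$. For $\lambda=0$, take $f=x+y$ in $\Fp[[x,y]]/(xy)$ and use \eqref{ci} and \eqref{fedder}.

The converse is the result of \cite{BMS2,H} mentioned in the introduction; we recall the argument. Suppose that $a/q<\fpt(f)$. Then $aq'\leq\nu_f(qq')$ for some $q'=p^{e'}$, so $f^{aq'}$ splits at level $e+e'$ by means of a map $\varphi$. The map $x\mapsto\varphi(x^{q'})$ shows that $f^a$ splits at level $e$. By \eqref{super} we get $\nu_f(q^k)\geq a(q^k-1)/(q-1)$ for all $k$, so $\fpt(f)\geq a/(q-1)$.
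\end{proof}

{\bf Remark:} The ideals $\fb_1,\fb_2,\fb_3$ depend on $\lambda$ only through the digit $\lambda_1$, which appears in one exponent, and through the coefficient $\theta$ in the generators
\[ Y_{\alpha,l}X_{0,l'}+Y_{\beta_0,l}X_{\bullet,l'}+\theta\,Y_{\beta_1,l}X_{\bullet,l'} \]
of $\fb_1$.

\section{Algebras of finite type}

We begin with a convenient way of producing elements of $\Lambda_p$.

\begin{lemma}\label{lex}
Let $(\epsilon_i)_{i\geq1}$ be a sequence of zeros and ones containing infinitely many zeros. If no shift $(\epsilon_{e+i})_{i\geq1}$ is lexicographically greater than the sequence itself, then $1-\sum_{i\geq1}\epsilon_ip^{-i}\in\Lambda_p$.
\end{lemma}

\begin{proof}
Call this number $\lambda$. Its nonterminating expansion has digits $p-1-\epsilon_i$, so with $n_e=\lceil q\lambda\rceil-1$ we have
\[ q\lambda-n_e=1-\sum_{i\geq1}\epsilon_{e+i}p^{-i}\geq\lambda. \]
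If $a/q<\lambda<a/(q-1)$ with $1\leq a\leq q-1$, then $a=n_e$, which contradicts this inequality.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{finite}$]
By \eqref{theta} we have $\theta=t^{-3}\sum_{i\geq2}\lambda_it^{2i}$, so the hypothesis implies that $\theta$ is algebraic over $\Fp(t)$. Take
\[ \cO=\Fp(t,\theta)\cap\Fp[[t]]. \]
This is a discrete valuation ring, with uniformizer $t$, of a function field in one variable over $\Fp$. It is therefore the local ring of a closed point on a smooth affine curve over $\Fp$. The ring $R$ of Proposition~\ref{nu} is then the localization of a finitely generated $\Fp$-algebra at a maximal ideal, and $\fpt(z)=\lambda$.

Now let $\epsilon_i=1$ when $i\in\{1,p,p^2,\dots\}$ and $\epsilon_i=0$ otherwise. This sequence begins with $1$ and the gaps between its ones increase strictly. By Lemma~\ref{lex}, the number $\lambda=1-\sum_{m\geq0}p^{-p^m}$ lies in $\Lambda_p$. In $\Fp[[t]]$ we have
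\[ \sum_{i\geq1}\lambda_it^i=-\frac{t}{1-t}-\eta,\qquad\text{where }\eta=\sum_{m\geq0}t^{p^m}. \]
This series is algebraic because $\eta-\eta^p=t$. Finally, Mahler \cite{M} proved that the complex number $\sum_{m\geq0}x^{p^m}$ is transcendental for every algebraic $x$ with $0<|x|<1$. Taking $x=1/p$ shows that $\lambda$ is transcendental.
\end{proof}

{\bf Example:} By Lemma~\ref{lex}, the numbers $1-p^{-1}-p^{-j}$, $j\geq2$, lie in $\Lambda_p$. Their digits are eventually constant, so we may take $\cO=\Fp[t]_{(t)}$. We obtain a strictly increasing sequence of $F$-pure thresholds of hypersurfaces at closed points of schemes of finite type over $\Fp$, all embedded in the same affine space. Sato \cite{S} proved that no such sequence exists among normal $F$-pure rings of bounded embedding dimension on which $(p^e-1)K_R$ is Cartier for a fixed $e$. Thus a bound on the embedding dimension alone does not give the ascending chain condition.

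\section{Nonprincipal ideals}

The intervals in \eqref{Lambda} constrain only principal ideals. For general ideals no constraint remains.

\begin{theorem}
Every positive real number is the $F$-pure threshold of an ideal in a complete $F$-pure local ring with residue field $\Fp$.
\end{theorem}

\begin{proof}
Let $\mu_1,\dots,\mu_k\in\Lambda_p$, and use Theorem~\ref{main} to choose complete rings $R_j$ and elements $f_j\in R_j$ with $\fpt(f_j)=\mu_j$. Let $R$ be the completed tensor product of the $R_j$ over $\Fp$ and let $\fa=(f_1,\dots,f_k)$. If each $f_j^{a_j}$ splits at level $e$ in $R_j$, the tensor product of the corresponding maps shows that $f_1^{a_1}\cdots f_k^{a_k}$ splits at level $e$ in $R$. Conversely, if this product splits in $R$, then so does its factor $f_j^{a_j}$. Restricting the map to $R_j$ and composing with the natural retraction $R\to R_j$, we see that $f_j^{a_j}$ splits in $R_j$. It follows that $R$ is $F$-pure and that $\nu_\fa(q)=\sum_j\nu_{f_j}(q)$. Hence for every positive integer $d$,
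\[ \fpt(\fa^d)=\frac{\mu_1+\cdots+\mu_k}{d}. \]

It now suffices to show that every sufficiently large real number is a finite sum of elements of $\Lambda_p$. By Lemma~\ref{lex}, the set $\Lambda_p$ contains all the numbers
\[ 1-p^{-1}-p^{-2}-\sum_{j=2}^\infty c_jp^{-2j}\qquad(c_j\in\{0,1\}). \]
Expansion in base $p^2$ shows that the sums of $p^2-1$ such numbers fill a closed interval of length $p^{-2}$. The sums of $p^2(p^2-1)$ such numbers therefore fill a closed interval of length $1$. Since $1\in\Lambda_p$, the theorem follows.
\end{proof}

\end{document}
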